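\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[paper=a4paper,text={138mm,208mm},centering]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Finite covers and non-slice satellites]{Finite covers, twisted Blanchfield pairings, and non-slice satellite knots}
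\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller and Powell proved that infecting a knot along a curve in the second derived subgroup yields a non-slice knot, provided that certain twisted Blanchfield pairings are nonzero on the curve and the companion has large average signature. Their proof relies on the amenable $L^{(2)}$-signature theorem and the Cheeger-Gromov inequality. We give a short proof that uses ordinary signatures of finite covers instead. It also lowers the signature threshold, for a pattern with $c$ crossings, from about $10^8c$ to $8c$.
\end{abstract}

\maketitle

\section{Introduction}

We give an elementary proof of the slice obstruction of Miller and Powell \cite[Theorems~1.4 and~7.2]{MP}. The argument falls into three parts. First we bound the \emph{signature defect} of a finite cover of a $4$-manifold in terms of its boundary. Next we use the \emph{twisted Blanchfield pairing} to show that an infection curve survives in the homology of a covering space. Lastly we build finite covers that detect the curve, and read off the application to \emph{knot concordance}.

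\subsection{Signature defects of finite covers}

For a finite group $G$, a \emph{$G$-cover} will mean a principal $G$-bundle, with possibly disconnected total space. The signature defect of a $G$-cover $\wt V$ of a $4$-manifold $V$ is
\[
\delta(V):=\frac{\sign \wt V}{|G|}-\sign V.
\]
Write $X_R$ for the exterior of a knot $R\subset S^3$ and $M_R$ for its zero-framed surgery.

\begin{theorem}\label{thm:bound}
Suppose that $R$ has a diagram with $c\geq 1$ crossings and that $\partial V=M_R$. Then $|\delta(V)|\leq 8c$ for every finite group $G$ and every $G$-cover of $V$.
\end{theorem}

The proof, in Section~\ref{sec:defects}, is a direct construction with arcs, discs and handlebodies.

\subsection{Twisted Blanchfield pairings}

Let $k$ be a prime power, let $\Sigma_k(R)$ be the $k$-fold cyclic branched cover of $R$, and let $\lambda_k$ be the linking form on $H_1(\Sigma_k(R))$. A \emph{metaboliser} of $\lambda_k$ is a subgroup $P=P^\perp$ that is invariant under the deck group. Put $\Lambda:=\C[t^{\pm1}]$. A character $\chi\colon H_1(\Sigma_k(R))\to\C^\times$ of prime power order determines a metabelian representation $\alpha=\alpha(k,\chi)$ of $\pi_1(M_R)$ on $\Lambda^k$, and a pairing
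\[
\Bl^{\alpha}\colon H_1(M_R;\Lambda^k_\alpha)\times H_1(M_R;\Lambda^k_\alpha)\to \C(t)/\Lambda.
\]
A loop $\eta$ in the second derived subgroup $\pi_1(M_R)^{(2)}$ and a vector $v\in\Lambda^k$ determine a class $[v\otimes\wt\eta]\in H_1(M_R;\Lambda^k_\alpha)$. The definitions are recalled in Section~\ref{sec:pairings}.

\subsection{Non-slice satellite knots}

Let $\eta\subset X_R$ be a curve that is unknotted in $S^3$, and let $J$ be a knot. Replace a tubular neighbourhood $\nu\eta$ by $X_J$, matching the meridian and longitude of $\eta$ with the longitude and meridian of $J$ respectively. This turns $R$ into the satellite knot $R_\eta(J)$. Let $\sigma_J$ be the Tristram-Levine signature function of $J$, and give $S^1$ total measure one. Solvability of knots is recalled in Definition~\ref{def:solvable}.

\begin{theorem}\label{thm:main}
Let $R$ be an oriented knot that has a diagram with $c\geq1$ crossings, and let $\eta$ as above lie in $\pi_1(X_R)^{(2)}$. Fix a prime power $k$. Assume that for every metaboliser $P$ of $\lambda_k$ there are a character $\chi$ of prime power order, trivial on $P$, and a vector $v\in\Lambda^k$ with
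\[
\Bl^{\alpha(k,\chi)}\big([v\otimes\wt\eta],[v\otimes\wt\eta]\big)\neq0\in\C(t)/\Lambda .
\]
If $\big|\int_{S^1}\sigma_J(\omega)\,d\omega\big|>8c$, then $R_\eta(J)$ is not $2.5$-solvable, and so is not slice. If $R$ is slice and $J$ has Arf invariant zero, then $R_\eta(J)$ is $2$-solvable.
\end{theorem}

This contains \cite[Theorems~1.4 and~7.2]{MP}, with $C_R=8c$. There the pairing is taken over a cyclotomic field $\F$ in place of $\C$. Our pairing is obtained from that one by extending scalars, and $\F(t)/\F[t^{\pm1}]$ injects into $\C(t)/\Lambda$, so their hypothesis implies ours.

Here is the idea. Given a $2.5$-solution $W$ for $R_\eta(J)$, we glue on a standard $4$-manifold $V_J$ bounded by $M_J$, to obtain a $4$-manifold $V$ bounded by $M_R$. The hypothesis forces $\eta$ to have infinite order in the homology of a metabelian cover of $V$. Reducing modulo a large prime $p$ gives finite covers of $V$ in which $\eta$ has order $p$. For these covers $\delta(V)=\delta(W)-\delta(V_J)$. The term $\delta(W)$ can be made as small as we like, while $|\delta(V_J)|$ is the absolute value of a Riemann sum for $\int\sigma_J$. Theorem~\ref{thm:bound} then bounds the integral.

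The relation to earlier work is as follows.

\begin{enumerate}
\item The overall strategy, of showing that $\eta$ survives and then overwhelming a universal bound, is that of \cite{MP}. It goes back to Cochran-Teichner \cite{CT} and Cochran-Harvey-Leidy \cite{CHL}. The proof in \cite{MP}, like its later development in \cite{CMP}, uses von Neumann $\rho$-invariants, mixed coefficient derived series, amenable signature theory \cite{CO,Cha14}, and the Cheeger-Gromov inequality \cite{ChG}. None of these is needed here. Since we work in $V$, we also avoid comparing the pairings of $R$ with those of its satellite.

\item Theorem~\ref{thm:bound} is a Cheeger-Gromov inequality for finite groups. For arbitrary groups Cha \cite[Theorem~1.9]{Cha16} obtained the constant $69713280\,c$, which remains in use \cite{KK}; see \cite{Lim,LW} for further bounds. We follow Cha in building a bordism one dimension at a time and counting its $2$-handles. He needs acyclic groups and controlled chain homotopies to get started. We start instead by cancelling the sheets of a cover against copies of its base, a step suggested by Gaifullin's pairing of simplices \cite{Gai}.

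\item Section~\ref{sec:covers} adapts arguments of Casson-Gordon \cite[Lemma~4]{CG86} and Gilmer \cite{Gil}. Lemma~\ref{lem:duality} is the standard duality argument of \cite[Theorem~4.4]{COT03}, and the use of $V_J$ comes from \cite[Section~3]{COT04}. Towers of $p$-covers were applied to concordance by Cha \cite{Cha10}, and Friedl \cite{Fri} studied finite-dimensional approximations to metabelian $\rho$-invariants. Our covers are in the same spirit, but we use no approximation theorem.
\end{enumerate}

Apart from standard manifold topology, we quote the two classical facts in Section~\ref{sec:facts} and, for the last sentence of Theorem~\ref{thm:main} only, \cite[Proposition~3.1]{COT04}.

\subsection*{Conventions}
Manifolds are topological and oriented, and are compact unless they arise as infinite covers. Homology is integral by default, $b_i$ is the $i$th rational Betti number, and $e$ is the Euler characteristic. The derived series of a group is $\pi^{(0)}=\pi$, $\pi^{(i+1)}=[\pi^{(i)},\pi^{(i)}]$. The cover of $Y$ corresponding to a subgroup $A\leq\pi_1(Y)$ is denoted $Y_A$.

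\section{Signature defects of finite covers}\label{sec:defects}

In this section we recall two properties of $\delta$ and then prove Theorem~\ref{thm:bound}.

\subsection{Two classical facts}\label{sec:facts}

\begin{enumerate}
\item[(S1)] The defect $\delta$ is additive when $4$-manifolds with $G$-covers are glued along boundary components, by Novikov additivity. It vanishes for closed $4$-manifolds, since their signatures are multiplicative in finite covers (see \cite{Sch} for the topological case). Consequently \emph{$\delta(V)=0$ whenever the cover is trivial over $\partial V$}: cap off $\partial V$ with a $4$-manifold carrying the trivial cover.

\item[(S2)] For a knot $J$, there is a connected $4$-manifold $V_J$ with boundary $M_J$ whose fundamental group is infinite cyclic, generated by a meridian. (Use $\Omega_3(S^1)=0$ and surgery on circles.) By \cite[Lemma~3.1]{CG78}, its $p$-fold cyclic cover satisfies
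\[
|\delta(V_J)|=\Big|\frac1p\sum_{\omega^p=1}\sigma_J(\omega)\Big|.
\]
\end{enumerate}

\subsection{A bound from a handle decomposition}

\begin{proposition}\label{prop:handles}
Let $M$ be a closed $3$-manifold with a handle decomposition that has one $0$-handle and $g$ $1$-handles, and whose $2$-handles pass over the $1$-handles $n$ times in total. If $\partial V=M$, then $|\delta(V)|\leq 2g+n$ for every $G$-cover of $V$.
\end{proposition}

\begin{proof}
Let $d=|G|$ and $\wt M=\partial\wt V$. Give each space that maps to $M$ the $G$-cover pulled back from $\wt M\to M$. Let $Z_0$ be the disjoint union of $d$ copies of $M$ and one copy of $-\wt M$, and let $f\colon Z_0\to M$ be the evident map. We will construct a cobordism over $M$ from $Z_0$ to a $3$-manifold that maps into the $3$-handles.

We use the following move. Suppose that $f$ maps a closed $3$-manifold $Z_j$ into the union of the handles of index at least $j$. Suppose also that for each $j$-handle $h=D^j\times D^{3-j}$ we have $f^{-1}(h)=S\times D^{3-j}$, where $S$ is a closed $j$-manifold and $f=u\times\Id$ for some $u\colon S\to D^j$. Choose $B$ with $\partial B=S$, extend $u$ over $B$, and attach $B\times D^{3-j}$ to $Z_j\times[0,1]$ along $S\times D^{3-j}\times\{1\}$. Then $f$ extends over the resulting cobordism. At the top, $S\times D^{3-j}$ has been replaced by $B\times\partial D^{3-j}$, which maps to $D^j\times\partial D^{3-j}$. Once this is done for all the $j$-handles, the top $Z_{j+1}$ maps into the union of the handles of index at least $j+1$.

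We make the move three times. As usual, the $2$-handles are taken to run over each $1$-handle in strips $D^1\times(\text{arc})$, compatibly with the product structures.

\emph{The $0$-handle.} Here $S$ consists of $d$ positive and $d$ negative points. Let $B$ consist of $d$ arcs joining them in pairs.

\emph{A $1$-handle.} Here $S$ consists of the $2d$ copies of the core of $h$, joined up by one copy of the $d$ arcs above for each foot of $h$. Every circle of $S$ contains both a positive and a negative core, so there are at most $d$ circles. Let $B$ be a union of discs. This adds at most $d$ four-dimensional $2$-handles.

\emph{A $2$-handle that passes $m$ times over the $1$-handles.} If $m=0$, then $S$ is a union of spheres. Otherwise the attaching circle of $h$ meets the $0$-handle in $m$ arcs. The surface $S$ is then built from the $2d$ copies of the core of $h$, from $d$ bands for each of these $m$ arcs, and from copies of the discs of the previous step, which cap off the boundary. So $S$ has a handle decomposition with $dm$ $1$-handles, and its total genus is at most $dm/2$. Let $B$ be a union of handlebodies. This adds at most $dm/2$ four-dimensional $2$-handles, and some $3$-handles.

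The resulting cobordism $C$ from $Z_0$ to $Z_3$ has at most $a:=dg+dn/2$ handles of index two. The image of $H_2(Z_0)$ lies in the radical of the intersection form of $C$, so $|\sign C|\leq b_2(C,Z_0)\leq a$. Likewise $|\sign\wt C|\leq da$, and so $|\delta(C)|\leq 2a$.

Now glue $d$ copies of $V$ to $C$ along the $d$ copies of $M$. The boundary of the result is $\wt M\sqcup Z_3$. The cover is trivial over $Z_3$, which maps to a disjoint union of balls. It is trivial over $\wt M$ too, since a principal bundle becomes trivial on its own total space. By (S1) we have $d\,\delta(V)+\delta(C)=0$. Hence $|\delta(V)|\leq 2a/d=2g+n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We use the handle decomposition underlying the Wirtinger presentation. Arrange $R$ to have one short bridge above the sphere of the diagram at each crossing, and push the $c$ remaining arcs below the sphere. The part of $X_R$ above the sphere is a handlebody of genus $c$, with a meridian disc under each bridge. For each lower arc, attach a $2$-handle along the boundary of a neighbourhood of its projection. These curves meet the meridian discs twice at each crossing and once at each foot of a bridge, so $4c$ times in all.

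Attach one more $2$-handle along the zero-framed longitude, drawn along the projections of the lower arcs and over the tops of the bridges. It meets the discs once at each crossing, and at most $c$ further times to correct for the writhe. The rest of $M_R$ consists of two $3$-handles. So Proposition~\ref{prop:handles} applies with $g=c$ and $n\leq 6c$.
\end{proof}

\section{Homology of covering spaces}\label{sec:covers}

This section contains the finiteness statements that we need. All of them come from the following inequality of Smith theory, in which compactness is not required.

\begin{lemma}\label{lem:smith}
Let $(\wt Y,\wt Y')\to(Y,Y')$ be a $G$-cover of a pair of spaces, with $G$ a finite $p$-group. Then
$\dim H_i(\wt Y,\wt Y';\F_p)\leq|G|\cdot\dim H_i(Y,Y';\F_p)$.
\end{lemma}

\begin{proof}
The only simple $\F_p[G]$-module is $\F_p$, so $\F_p[G]$ has a filtration with $|G|$ quotients, each equal to $\F_p$. Tensoring with the free $\F_p[G]$-complex $C_*(\wt Y,\wt Y';\F_p)$ filters this complex with $|G|$ quotients, each equal to $C_*(Y,Y';\F_p)$. Now use the long exact sequences in homology.
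\end{proof}

For the rest of the section, $Y$ is a connected manifold of dimension $3$ or $4$ with $H_1(Y)\cong\Z$, and $\mu\in\pi:=\pi_1(Y)$ represents a generator of $H_1(Y)$. Let $Y_k$ be the $k$-fold cyclic cover, and put
\[
\cH_k(Y):=H_1(Y_k)/\langle\mu^k\rangle .
\]
The class of $\mu^k$ is the transfer of the generator, so $\cH_k(Y)$ does not depend on $\mu$. Taking $\mu$ to be a meridian shows that $\cH_k(M_R)=H_1(\Sigma_k(R))$.

\begin{lemma}\label{lem:cyclic}
If $k$ is a power of a prime $p$, then $\cH_k(Y)$ is finite.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:smith} with $Y'$ a circle representing $\mu$. Since $H_1(Y,Y';\F_p)=0$, the finitely generated group $\cH_k(Y)$ has $\cH_k(Y)\otimes\F_p=0$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $A\leq\pi^{(1)}$ be normal in $\pi$, with $\pi^{(1)}/A$ a finite $q$-group for a prime $q$. Put $H=H_1(Y_A)$.
\begin{enumerate}
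\item[(i)] The vector space $H\otimes\Q$ is finite-dimensional.
\item[(ii)] The group $H/pH$ is finite for all sufficiently large primes $p$.
\item[(iii)] If $x\in H$ has infinite order, then $x\notin pH$ for all sufficiently large primes $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_\infty$ be the infinite cyclic cover, and let $s$ be the deck transformation of $Y_\infty$ or of $Y_A$ given by $\mu$. The quotients of these spaces by $\langle s\rangle$ are compact, so their homology groups are finitely presented over the Noetherian ring $\Z[s^{\pm1}]$. As $H_1(Y)\cong\Z$, the Wang sequence shows that $s-1$ maps $H_1(Y_\infty)$ onto itself. Thus the $\F_q[s^{\pm1}]$-module $H_1(Y_\infty;\F_q)$ has no free summand, and so is finite. By Lemma~\ref{lem:smith}, $H/qH$ is finite too.

It follows that in a presentation matrix for $H$ with $r$ generators, some $r\times r$ minor $\Delta(s)$ is nonzero modulo $q$. This minor annihilates $H$. That proves (i), and it proves (ii) for every $p$ modulo which $\Delta$ is nonzero.

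For (iii), choose a basis of $H\otimes\Q$. Then choose $m\geq1$ so that $\Z[1/m]$ contains the matrix entries of $s^{\pm1}$ and the coordinates of the $r$ generators. Every element of $H$ now has coordinates in $\Z[1/m]$. Some coordinate of $x$ is nonzero, and it is divisible in $\Z[1/m]$ by only finitely many primes.
\end{proof}

\section{Twisted Blanchfield pairings and metabolisers}\label{sec:pairings}

In this section we show that suitable $4$-manifolds give rise to metabolisers, both for $\lambda_k$ and for $\Bl^\alpha$. A single lemma serves for the two pairings.

\subsection{Linking pairings}

Let $\cO$ be either $\Z$ or $\Lambda$, the latter with the involution $zt^i\mapsto\bar zt^{-i}$. Let $Q$ be the field of fractions of $\cO$. Let $E$ be $\cO^k$ with a unitary action of the fundamental group, and put $E_Q=Q\otimes E$. The $\cO$-modules $Q$ and $Q/\cO$ are injective. So, up to the involution, evaluation identifies $H^i(-;E_Q)$ and $H^i(-;E_Q/E)$ with the homomorphisms from $H_i(-;E)$ to $Q$ and to $Q/\cO$ respectively.

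Let $Z$ be a closed $3$-manifold such that $H_1(Z;E)$ is torsion. Then $H^1(Z;E_Q)$ and $H^2(Z;E_Q)$ vanish, so the Bockstein $\beta\colon H^1(Z;E_Q/E)\to H^2(Z;E)$ is an isomorphism. For $x,y\in H_1(Z;E)$ define
\[
u_y:=\beta^{-1}\PD^{-1}(y),\qquad \Bl(x,y):=u_y(x)\in Q/\cO ,
\]
where $\PD$ is Poincar\'e duality. For $E=\Z$ this is the linking form, up to sign. For $E=\Lambda^k_\alpha$ it is the pairing $\Bl^\alpha$ of \cite[Section~4.4]{MP}.

\begin{lemma}\label{lem:duality}
Suppose that $Z=\partial V$ and that $E$ extends over $V$ as a unitary coefficient system. Let $m=\dim_QH_2(V;E_Q)$, and suppose that there are classes $x_1,\dots,x_m\in H_2(V;E)$ whose intersection matrix is invertible over $\cO$. Then the kernel $P$ of $H_1(Z;E)\to H_1(V;E)$ satisfies $P=P^\perp$.
\end{lemma}

\begin{proof}
Since $Q/\cO$ is injective, $y\in P^\perp$ if and only if $u_y$ extends to a class $u\in H^1(V;E_Q/E)$. If it does, then $\PD(\beta u)\in H_2(V,Z;E)$ has boundary $\pm y$, so $y\in P$.

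Conversely, let $y=\partial z$ with $z\in H_2(V,Z;E)$. By subtracting a combination of the $x_i$ from $z$, we may arrange that $x_i\cdot z=0$ for all $i$. The $x_i$ form a basis of $H_2(V;E_Q)$, so $\PD^{-1}(z)$ vanishes in $H^2(V;E_Q)$. Hence $\PD^{-1}(z)=\beta u$ for some $u$, and $u$ restricts to $\pm u_y$ on $Z$.
\end{proof}

\subsection{Metabelian representations}

Let $Y$, $\pi$ and $\mu$ be as in Section~\ref{sec:covers}, let $k$ be a prime power, and let $\chi\colon\cH_k(Y)\to\C^\times$ be a character. For $h\in\pi^{(1)}$ write $\tau h=\mu^{-1}h\mu$. Following \cite[Section~6.3]{MP}, define the unitary representation $\alpha=\alpha(k,\chi)$ of $\pi$ on $\Lambda^k$ by
\[
\alpha(\mu^jh)=\begin{pmatrix}0&t\\ \Id_{k-1}&0\end{pmatrix}^{j}\diag\big(\chi(h),\chi(\tau h),\dots,\chi(\tau^{k-1}h)\big).
\]
Put $E=\Lambda^k_\alpha$ and $A=\ker\alpha$. Then $\pi^{(2)}\leq A\leq\pi^{(1)}$. If the order of $\chi$ is a power of a prime $q$, then $\pi^{(1)}/A$ is a finite $q$-group, and Lemma~\ref{lem:finite} applies.

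The twisted chain complex of $Y$ is $E\otimes_{\Z[\pi/A]}C_*(Y_A)$. So each $v\in\Lambda^k$ gives a homomorphism $H_1(Y_A)\to H_1(Y;E)$. The image of the class of $\eta\in A$ is $[v\otimes\wt\eta]$. Changing the lift $\wt\eta$ amounts to changing $v$, so we fix a basing of $\eta$ once and for all.

\begin{lemma}\label{lem:torsion}
If $\chi$ has prime power order, then $H_0(Y;E)$ and $H_1(Y;E)$ are $\Lambda$-torsion.
\end{lemma}

\begin{proof}
Since $\alpha(\mu^k)=t\cdot\Id$, the finite cover $Y'=Y_A/\langle\mu^k\rangle$ of $Y$ has $H_i(Y';E)\cong H_i(Y_A;\C)^k$. The transfer shows that this surjects onto $H_i(Y;E)$. For $i\leq1$ it is finite-dimensional over $\C$, by Lemma~\ref{lem:finite}(i).
\end{proof}

\subsection{Metabolisers from 4-manifolds}

\begin{definition}
A connected $4$-manifold $V$ with $\partial V=M_R$ is \emph{admissible} if $H_1(M_R)\to H_1(V)$ is an isomorphism, and there is a codimension zero submanifold $U\subset V$ such that $H_2(U)\to H_2(V)$ is onto and the fundamental group of each component of $U$ maps into $\pi_1(V)^{(2)}$.
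\end{definition}

\begin{proposition}\label{prop:metabolic}
Let $V$ be admissible and let $k$ be a prime power.
\begin{enumerate}
\item[(i)] The kernel $P$ of $\cH_k(M_R)\to\cH_k(V)$ is a metaboliser of $\lambda_k$.
\item[(ii)] A character $\chi$ of prime power order that is trivial on $P$ extends to a character of $\cH_k(V)$ of prime power order. For the resulting extension of $\alpha(k,\chi)$ over $\pi_1(V)$, the kernel of $H_1(M_R;E)\to H_1(V;E)$ is its own orthogonal complement with respect to $\Bl^\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
By duality and the condition on $H_1$, we have $H_3(V)=0$, and $H_2(V)$ is free of rank $m:=e(V)$ with unimodular intersection form. Represent a basis of $H_2(V)$ by classes in $U$. Both the cover $V_k$ and any coefficient system $\Lambda^k_\alpha$ are trivial over $U$, the latter unitarily so. In each of $H_2(V_k)$ and $H_2(V;\Lambda^k_\alpha)$ we therefore obtain $km$ classes whose intersection matrix is a block sum of $k$ copies of that of $V$. To apply Lemma~\ref{lem:duality}, it remains to check that the relevant rank is $km$.

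(i) Attach a $2$-handle to $V_k$ along the preimage of the core of the surgery solid torus, framed so that the result $\widehat V_k$ has boundary $\Sigma_k(R)$. The groups $H_1(\Sigma_k(R))$ and $H_1(\widehat V_k)=\cH_k(V)$ are finite by Lemma~\ref{lem:cyclic}. So $b_1(\widehat V_k)=b_3(\widehat V_k)=0$, and $b_2(\widehat V_k)=e(\widehat V_k)-1=km$. Lemma~\ref{lem:duality} gives $P=P^\perp$. As the kernel of an equivariant map, $P$ is invariant under the deck group.

(ii) The group of roots of unity of $q$-power order is divisible, so $\chi$ extends as claimed. By Lemma~\ref{lem:torsion}, the $E_Q$-homology of $V$ and of $M_R$ vanishes in degrees $0$ and $1$. The same then holds for the pair $(V,M_R)$, so by duality $H_i(V;E_Q)=0$ for $i=3,4$. Thus $\dim_QH_2(V;E_Q)=k\,e(V)=km$, and Lemma~\ref{lem:duality} applies again.
\end{proof}

\section{Satellites and solvability}\label{sec:proof}

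We now estimate the signatures of finite covers of a $2.5$-solution, and then prove Theorem~\ref{thm:main}.

\subsection{Finite covers of a 2.5-solution}

We use the same form of the definition from \cite{COT03} as \cite{MP} does.

\begin{definition}\label{def:solvable}
A \emph{$2$-solution} for a knot $K$ is a connected spin $4$-manifold $W$ with boundary $M_K$, such that $H_1(M_K)\to H_1(W)$ is an isomorphism and $H_2(W)$ has a basis of closed connected embedded surfaces $L_1,D_1,\dots,L_r,D_r$ of the following kind. They have trivial normal bundles, they are disjoint except that $L_i$ meets $D_i$ transversely in one point, and their fundamental groups map into $\pi_1(W)^{(2)}$. It is a \emph{$2.5$-solution} if each $\pi_1(L_i)$ maps into $\pi_1(W)^{(3)}$. The knot $K$ is then called \emph{$2$-solvable} or \emph{$2.5$-solvable} respectively.
\end{definition}

The exterior of a slice disc is a $2.5$-solution with $r=0$. In general $\sign W=0$ and $e(W)=2r$. Let $L=\bigcup L_i$ and $W^\circ=W\sm\nu L$. The map $\pi_1(W^\circ)\to\pi_1(W)$ is onto, and its kernel is normally generated by the meridians of the $L_i$. These bound punctured copies of the $D_i$ in $W^\circ$, so
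\begin{equation}\label{eq:H1}
H_1(W^\circ)\cong H_1(W)\cong\Z .
\end{equation}

\begin{lemma}\label{lem:solution}
Let $\wt W$ be a connected $G$-cover of a $2.5$-solution $W$, where $G^{(3)}=1$, and let $\wt W^\circ$ be the preimage of $W^\circ$. Then
\[
|\sign\wt W|\leq 4\,b_1(\wt W^\circ)+b_0(\partial\wt W).
\]
\end{lemma}

\begin{proof}
Use rational coefficients, and write $d=|G|$ and $b=b_1(\wt W^\circ)$. We have $b_1(\wt W)\leq b$ and $b_3(\wt W)=b_1(\wt W,\partial\wt W)\leq b+b_0(\partial\wt W)$. Since $e(\wt W)=2rd$, it follows that
\[
b_2(\wt W)\leq 2rd+2b+b_0(\partial\wt W).
\]
The preimage $\wt L$ of $L$ consists of $rd$ disjoint surfaces with trivial normal bundles. In the exact sequence of a triple
\[
H_3(\wt W,\partial\wt W\cup\wt L)\to H_2(\wt L)\to H_2(\wt W,\partial\wt W),
\]
the first term is $H^1(\wt W^\circ)$, by excision and duality. So the image of $H_2(\wt L)$ has dimension at least $rd-b$. This image is an isotropic subspace of the nondegenerate quotient of the intersection form, that quotient being the image of $H_2(\wt W)$ in $H_2(\wt W,\partial\wt W)$. Hence $|\sign\wt W|\leq b_2(\wt W)-2(rd-b)$, and the lemma follows.
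\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $K=R_\eta(J)$. By \cite[Proposition~3.1]{COT04}, if $R$ is $2$-solvable, $\eta\in\pi_1(M_R)^{(2)}$ and $J$ has Arf invariant zero, then $K$ is $2$-solvable. This gives the last sentence of the theorem. Now let $J$ be arbitrary, and suppose that $K$ has a $2.5$-solution $W$. We must show that $\big|\int_{S^1}\sigma_J\big|\leq8c$.

\medskip\noindent\emph{Step 1: an admissible $4$-manifold for $R$.}
The exterior $X_J$ lies both in $M_K=(M_R\sm\nu\eta)\cup X_J$ and in $M_J=\partial V_J$. Define
\[
V:=W\cup_{X_J}-V_J,\qquad \pi:=\pi_1(V).
\]
On the boundary, $X_J$ has been replaced by the surgery solid torus of $M_J$. Its meridian is the longitude of $J$, that is, the meridian of $\eta$. So $\partial V=M_R$, and $\eta$ is the core of this solid torus. In particular $\pi_1(V_J)$ is generated by a conjugate of $\eta$, and so maps into $\pi^{(2)}$.

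Since $\pi_1(X_J)\to\pi_1(V_J)$ is onto, so is $\pi_1(W)\to\pi$. Since $H_2(X_J)=0$ and $H_1(X_J)\to H_1(V_J)$ is an isomorphism, the Mayer-Vietoris sequence gives
\[
H_1(V)\cong H_1(W),\qquad H_2(V)\cong H_2(W)\oplus H_2(V_J).
\]
A meridian of $R$ is also a meridian of $K$, so it generates $H_1(V)$. Thus $V$ is admissible, with $U$ the disjoint union of $V_J$ and regular neighbourhoods of the $L_i\cup D_i$.

\medskip\noindent\emph{Step 2: the curve $\eta$ survives.}
Let $P$ be the metaboliser from Proposition~\ref{prop:metabolic}(i), and take $\chi$ and $v$ for $P$ as in the hypothesis. Extend $\alpha(k,\chi)$ over $\pi$ using Proposition~\ref{prop:metabolic}(ii), and let $A\leq\pi$ be the kernel of the extension. The class $[v\otimes\wt\eta]$ pairs nontrivially with itself, so its image in $H_1(V;E)$ is nonzero. As $H_1(V;E)$ is a complex vector space, $\eta$ has infinite order in $H_1(V_A)$.

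\medskip\noindent\emph{Step 3: finite covers with $\delta(W)$ small.}
The map $\pi_1(W^\circ)\to\pi$ is onto, and by \eqref{eq:H1} it induces an isomorphism on first homology. So Lemma~\ref{lem:finite} applies both to $V_A$ and to the induced cover $W^\circ_A$ of $W^\circ$. For every sufficiently large prime $p$, it shows that $H_1(V_A;\F_p)$ and $H_1(W^\circ_A;\F_p)$ are finite, and that $\eta$ is nonzero in the former. Fix such a $p$, and set
\[
B:=\ker\big(A\to H_1(V_A;\F_p)\big),\qquad F:=\pi^{(1)}/B.
\]
The subgroup $B$ is characteristic in $A$, hence normal in $\pi$, and it contains $\pi^{(3)}$. The group $F$ is finite, $\eta$ has order $p$ in $F$, and $\pi/B\cong F\rtimes\Z$. For each positive multiple $N$ of $|\Aut F|$ we obtain a finite quotient
\[
G_N:=F\rtimes\Z/N
\]
of $\pi$, with $G_N^{(3)}=1$. Tildes will now denote $G_N$-covers.

Since $A/B$ is a finite $p$-group, Lemma~\ref{lem:smith} shows that $\kappa:=\dim H_1(W^\circ_B;\F_p)$ is finite. It does not depend on $N$. The space $W^\circ_B$ is a connected infinite cyclic cover of $\wt W^\circ$, so
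\[
b_1(\wt W^\circ)\leq\dim H_1(\wt W^\circ;\F_p)\leq\kappa+1 .
\]
Also $\pi_1(M_K)$ maps onto $\Z/N$, so $\partial\wt W$ has at most $|F|$ components. Lemma~\ref{lem:solution} and $\sign W=0$ now give
\begin{equation}\label{eq:small}
|\delta(W)|\leq\frac{4\kappa+4+|F|}{N|F|}.
\end{equation}

\medskip\noindent\emph{Step 4: comparing defects.}
As $\eta$ has order $p$ in $G_N$, the covers $\wt V_J$ and $\wt X_J$ are disjoint unions of $p$-fold cyclic covers. By Lemma~\ref{lem:cyclic}, each component of $\wt X_J$ has $b_1=1$. Its Euler characteristic is zero, so it has $b_2=0$. Its rational first homology is generated by the preimage of a meridian, and so injects into $H_1(\wt V_J;\Q)$. By the Mayer-Vietoris sequence, $H_2(\wt V;\Q)$ is the orthogonal direct sum of $H_2(\wt W;\Q)$ and $H_2(\wt V_J;\Q)$. We saw the corresponding splitting of $H_2(V)$ in Step~1. Therefore $\delta(V)=\delta(W)-\delta(V_J)$.

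Combining this with (S2), Theorem~\ref{thm:bound} and \eqref{eq:small}, we obtain
\[
\Big|\frac1p\sum_{\omega^p=1}\sigma_J(\omega)\Big|\leq|\delta(V)|+|\delta(W)|\leq 8c+\frac{4\kappa+4+|F|}{N|F|}.
\]
Letting $N\to\infty$ shows that the left hand side is at most $8c$, for every sufficiently large prime $p$. Since $\sigma_J$ is a step function, letting $p\to\infty$ gives $\big|\int_{S^1}\sigma_J(\omega)\,d\omega\big|\leq 8c$. \qed

\section{Examples}

The hypothesis of Theorem~\ref{thm:main} can be tested using the algorithm of Miller and Powell. The examples below rely on their computer calculations, which we have not repeated. Let $J_n$ be the connected sum of $n$ right-handed trefoils. Then $\big|\int_{S^1}\sigma_{J_n}\big|=4n/3$, and $J_n$ has Arf invariant zero when $n$ is even. In \cite{MP}, the knots below were shown not to be slice for $n=10^{10}$.

\begin{example}
Let $R$ be the ribbon knot $8_8$, with the curve $\eta$ of \cite[Example~8.1]{MP}. Here $8c=64$, so $R_\eta(J_{50})$ is $2$-solvable and not $2.5$-solvable.
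\end{example}

\begin{example}
Let $R$ be the square knot, with the curve $\eta$ of \cite[Example~8.3]{MP}. Here $8c=48$, so $R_\eta(J_{38})$ is $2$-solvable and not $2.5$-solvable.
\end{example}

\end{document}
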